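\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{thm}{Theorem}

\newcommand{\Emb}{\mathrm{Emb}}
\newcommand{\hgt}{\mathrm{ht}}
\newcommand{\lev}{\mathrm{lev}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\U}{\mathbf{U}}
\newcommand{\seq}{\subseteq}
\newcommand{\qed}{\hspace{.25in}$\Box$\medskip}

\begin{document}
\title{Recurrent colorings of countable homogeneous structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{\bf Introduction}

Sierpi\'nski observed that the pairs of rationals can be colored with two colors so that both appear on every copy of $\mathbb{Q}$: enumerate the rationals and ask whether the enumeration agrees with the usual order on the given pair. Galvin showed that every finite coloring of pairs can be reduced to two colors on some copy. Laver obtained bounds for $n$-tuples and Devlin ([De]) found the exact values, now called the {\em big Ramsey degrees} of $\mathbb{Q}$ ([KPT]). Devlin's optimal colorings all come from one expansion of the rational order, a {\em big Ramsey structure} in the sense of Zucker ([Zu]). This expansion is moreover {\em recurrent}: every copy of $\mathbb{Q}$ contains a copy of the whole expanded structure.

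Recurrence turns a bound on the number of colors into an exact partition theorem, since a recurrent big Ramsey structure satisfies the literal analogue of Ramsey's theorem. It is also the basis of the infinite-dimensional theory of Dobrinen and Zucker ([DZ]), in which the objects colored are the copies of such an expansion. They noted that all the known examples had one, and recorded as open the question whether every Fra\"{\i}ss\'e structure which has a big Ramsey structure has a recurrent one ([DZ, \S 1]).

In this paper we answer that question. The answer is positive when the big Ramsey structure has a finite language. In fact we show, under a finiteness condition which is automatic in finite languages, that if the big Ramsey degrees are finite then any finitely many colorings become recurrent on some copy. In general the answer is negative. The generic bipartite graph with one side divided into infinitely many named parts has a big Ramsey structure, any finitely many of whose relations are jointly recurrent, but it has no recurrent big Ramsey structure at all.

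Recurrence has previously been derived from specific partition theorems. For finitely constrained binary free amalgamation classes it comes from the description of the exact degrees in [BC+]. Hubi\v{c}ka and Zucker ([HZ, Theorem 3.18]) obtain it from an auxiliary structure already known to satisfy Ramsey's theorem, and Hu ([Hu]) has extended their method to build big Ramsey structures in infinite languages out of recurrent finite stages. Our positive result needs no auxiliary structure. Its proof resembles in outline the one given by Louveau, Shelah and Veli\v{c}kovi\'c ([LSV]) for partitions of combs. One freezes a finite part of the object, uses a finite-dimensional partition theorem to decide the next step by a pure extension, fuses these decisions, and shows that the result controls all of its subobjects. In [LSV] the partition theorem is that of Halpern and L\"auchli; here it is the finiteness of the degrees. The contrast between our two theorems also has a precedent there: a perfect set can be made homogeneous for finitely many types of sequences, but not for infinitely many.

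Notation and background are collected in \S 1. In \S 2 we state the two theorems and derive them from three lemmas, whose proofs occupy \S\S 3, 4 and 5. Apart from the basic facts about Fra\"{\i}ss\'e limits and Ramsey's theorem, the only result we use without proof is Milliken's theorem.

\section{\bf Basic properties of colorings}

\noindent {\bf Big Ramsey structures} All languages are relational. Let $\K$ be a {\em Fra\"{\i}ss\'e structure}, i.e.\ a countably infinite structure in which every isomorphism between finite substructures extends to an automorphism. We take its universe to be $\omega$ and write $\K_n$ for the substructure on $\{0,\ldots,n-1\}$. The letter $A$ denotes a nonempty finite substructure, $\Emb(A,\K)$ is the set of its embeddings into $\K$, and $\Emb(\K)=\Emb(\K,\K)$. A {\em copy} of $\K$ is the range of a member of $\Emb(\K)$.

A {\em coloring} is a function on some $\Emb(A,\K)$ with finitely many values. Its {\em restriction} by $g\in\Emb(\K)$ is defined by $(\chi\cdot g)(f)=\chi(gf)$, so that $(\chi\cdot g)\cdot h=\chi\cdot gh$. The {\em big Ramsey degree} $t(A)$ is the least $t$, if there is one, such that every coloring of $\Emb(A,\K)$ has a restriction with at most $t$ values. A coloring is {\em unavoidable} if each of its restrictions takes all of its values.

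If $\K^*$ is an expansion of $\K$, the {\em type} of $f\in\Emb(A,\K)$ is the expansion of $A$ which makes $f$ an embedding into $\K^*$. We call $\K^*$ a {\em big Ramsey structure} if for every $A$ the degree $t(A)$ is finite and the coloring by types is unavoidable and has exactly $t(A)$ values. We call $\K^*$ {\em recurrent} if every copy of $\K$ contains the range of a member of $\Emb(\K^*)$. The following facts are standard (see [DZ], [HZ]).

\begin{enumerate}
\item[(1)] If $t(A)$ is finite, there is an unavoidable coloring of $\Emb(A,\K)$ with exactly $t(A)$ values. Take a coloring with no restriction having fewer than $t(A)$ values, and restrict it so that it has exactly $t(A)$.
\item[(2)] If $\chi$ is as in (1) and $c$ is any coloring of $\Emb(A,\K)$, then there is $g$ such that $c\cdot g$ is a function of $\chi\cdot g$. Choose $g$ so that $(\chi,c)\cdot g$ has at most $t(A)$ values.
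\item[(3)] If $\K^*$ is a recurrent big Ramsey structure and $c$ is a coloring, then there is $h\in\Emb(\K^*)$ such that $c(hf)$ depends only on the type of $f$. Apply (2) to the coloring by types and take $h$ with range inside that of $g$. The conclusion persists when $h$ is replaced by $hh'$ with $h'\in\Emb(\K^*)$, so one $h$ can be found for finitely many colorings.
\end{enumerate}

We shall consider the following condition on $\K$.
\begin{quote}
$(*)$ For all $n$ and $A$, the group of automorphisms fixing $\K_n$ pointwise has finitely many orbits on $\Emb(A,\K)$.
\end{quote}
By homogeneity this holds whenever the language is finite, and more generally whenever $\K$ is $\omega$-categorical.

\medskip

\noindent {\bf Pure extensions} Fix finite substructures $A_0,\ldots,A_{d-1}$ and an integer $r$. Let $D$ be the disjoint union of the sets $\Emb(A_j,\K)$ and let ${\cal X}$ be the set of functions from $D$ to $r$. Any finite list of colorings can be viewed as a member of such a set ${\cal X}$. Say that $\chi\in{\cal X}$ is {\em recurrent} if for every $g\in\Emb(\K)$ there is $h\in\Emb(\K)$ with $\chi\cdot gh=\chi$. In that case every restriction $\chi\cdot g$ is recurrent too, for if $\chi\cdot gg'h=\chi$ then $(\chi\cdot g)\cdot g'hg=\chi\cdot g$.

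Let $S_n$ be the set of members of $\Emb(\K)$ which fix $\K_n$ pointwise. Write $\psi\leq_n\chi$ if $\psi=\chi\cdot g$ for some $g\in S_n$. We think of $(\chi,n)$ as a forcing condition with frozen part $\K_n$, and of $(\psi,n)$ as a {\em pure extension} of it. Each $\leq_n$ is a quasi-order, and $\psi\leq_{n+1}\chi$ implies $\psi\leq_n\chi$. We need two more properties.

\begin{enumerate}
\item[(4)] If $\psi\leq_n\chi$, then $\psi$ and $\chi$ agree on every $f\in D$ whose range lies in $\K_n$.
\item[(5)] If $\chi_{n+1}\leq_n\chi_n$ for all $n$, then there is $\chi_\omega$, the {\em fusion} of the sequence, with $\chi_\omega\leq_n\chi_n$ for all $n$.
\end{enumerate}
The first is clear. For the second write $\chi_{n+1}=\chi_n\cdot g_n$ with $g_n\in S_n$. Since $g_m$ fixes $x$ when $m>x$, the maps $g_ng_{n+1}\cdots g_m$ converge pointwise to some $h_n\in S_n$. We have $h_n=g_nh_{n+1}$, so $\chi_\omega=\chi_n\cdot h_n$ does not depend on $n$.

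Two members of ${\cal X}$ are {\em $n$-compatible} if they have a common $\leq_n$-lower bound. We call $\chi$ an {\em $n$-atom} if any two elements $\leq_n\chi$ are $n$-compatible. Finally, $\chi$ is {\em $n$-settled} if it is an $(n+1)$-atom and for every $\psi\leq_n\chi$ there is $\psi'\leq_n\psi$ with $\psi'\leq_{n+1}\chi$. Thus no pure extension of $(\chi,n)$ can rule out the way in which $\chi$ treats the next vertex.

\begin{enumerate}
\item[(6)] If $\chi$ is $n$-settled and $\varphi\leq_{n+1}\chi$, then $\varphi$ is $n$-settled.
\end{enumerate}
Indeed, $\varphi$ is an $(n+1)$-atom. Given $\psi\leq_n\varphi$, take $\psi'\leq_n\psi$ with $\psi'\leq_{n+1}\chi$. As $\chi$ is an $(n+1)$-atom, $\psi'$ and $\varphi$ have a common $\leq_{n+1}$-lower bound, and this is as required.

\medskip

\noindent {\bf Strong embeddings} For $k\leq\omega$, a map $\phi:2^{<k}\to 2^{<\omega}$ is a {\em strong embedding} if the length of $\phi(s)$ depends only on the length of $s$, and $\phi(s^\frown\epsilon)$ extends $\phi(s)^\frown\epsilon$ whenever $s^\frown\epsilon\in 2^{<k}$. Any $m\geq 1$ nodes lie in the range of a strong embedding of $2^{<2m-1}$, because they and their meets occupy at most $2m-1$ levels.

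\begin{thm}[{[}Mi{]}] Let $k<\omega$ and let the strong embeddings of $2^{<k}$ be divided into finitely many classes. Then there is a strong embedding $\Phi$ of $2^{<\omega}$ such that all the maps $\Phi\phi$, for $\phi$ a strong embedding of $2^{<k}$, lie in one class.
\end{thm}

\noindent {\bf The graph $\B$} Consider graphs whose vertices are partitioned by unary predicates into parts $V,W_0,W_1,\ldots$, with every edge joining $V$ to $W=\bigcup_iW_i$. Let $\B$ be the Fra\"{\i}ss\'e limit of the finite ones. A {\em pattern} on a set of vertices is a finite partial function from it to $2$. A vertex {\em realizes} a pattern if it is adjacent to the vertices with value $1$ and not to those with value $0$. Among countable graphs of this kind $\B$ is characterized by two properties:
\begin{enumerate}
\item[(E1)] every pattern on $V$ is realized by infinitely many vertices of each $W_i$;
\item[(E2)] every pattern on $W$ is realized by infinitely many vertices of $V$.
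\end{enumerate}
There is only one binary relation, so $\B$ satisfies $(*)$.

The big Ramsey degrees of $\B$ are finite. Structures with infinitely many unary predicates are treated in [Br+]; for $\B$ the usual argument for the Rado graph ([Sa]) suffices, and we recall it. Let $\U$ have vertex set $2^{<\omega}\times(\omega\cup\{*\})$, with $(s,*)\in V$ and $(s,i)\in W_i$. Join $(s,a)$ to $(t,b)$, where $|s|<|t|$, if exactly one of $a,b$ is $*$ and $t(|s|)=1$. There are no other edges. There is an embedding $\theta:\U\to\B$ by universality. There is also an embedding $\iota:\B\to\U$, which sends the $n$-th vertex to its sequence of adjacencies to the earlier vertices, paired with the name of its part.

Let $c$ be a coloring of $\Emb(A,\B)$, let $k=2|A|-1$, and let $\U_k$ be the part of $\U$ lying over $2^{<k}$. The set $\Emb(A,\U_k)$ is finite. A strong embedding $\phi$ induces a graph embedding $\hat\phi(s,a)=(\phi(s),a)$, and every embedding of $A$ into $\U$ has the form $\hat\phi e$ with $e\in\Emb(A,\U_k)$ and $\phi$ a strong embedding of $2^{<k}$. Classify such $\phi$ by the function $e\mapsto c(\theta\hat\phi e)$ and take $\Phi$ from Theorem 1. Then $c\cdot\theta\hat\Phi\iota$ has at most $|\Emb(A,\U_k)|$ values.

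\section{\bf The main theorems}

\begin{thm} Let $\K$ be a Fra\"{\i}ss\'e structure which satisfies $(*)$ and has finite big Ramsey degrees. Then every finite list of colorings has a recurrent restriction. In particular, a Fra\"{\i}ss\'e structure which has a big Ramsey structure in a finite language has a recurrent one in the same language.
\end{thm}

\begin{thm} The graph $\B$ has a big Ramsey structure all of whose reducts obtained by keeping finitely many of the new symbols are recurrent. It has no recurrent big Ramsey structure.
\end{thm}

We derive these from the following lemmas.

\begin{lemma} Suppose that $\K$ satisfies $(*)$ and has finite big Ramsey degrees. Then for every $\chi\in{\cal X}$ and every $n$ there is an $n$-settled $\psi\leq_n\chi$.
\end{lemma}

\begin{lemma} If $\chi\in{\cal X}$ is $n$-settled for every $n$, then $\chi$ is recurrent.
\end{lemma}

\begin{lemma} No big Ramsey structure for $\B$ is recurrent.
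\end{lemma}

\noindent PROOF OF THEOREM 2: Let $\chi_0$ be the given list. By Lemma 1 choose successively $n$-settled $\chi_{n+1}\leq_n\chi_n$, and let $\chi_\omega$ be the fusion. It is a restriction of $\chi_0$. Since $\chi_\omega\leq_{n+1}\chi_{n+1}$, it is $n$-settled for every $n$ by (6), and so it is recurrent by Lemma 2.

Now let $\K^*$ be a big Ramsey structure in a finite language, with all arities at most $k$. Then $(*)$ holds. Let $\chi$ list the colorings by types for the finitely many isomorphism classes of substructures of size at most $k$, and choose $g$ so that $\chi\cdot g$ is recurrent. Let $\K'$ be the pullback of $\K^*$ along $g$. A member of $\Emb(\K)$ which preserves $\chi\cdot g$ belongs to $\Emb(\K')$, so $\K'$ is recurrent. It is a big Ramsey structure because a restriction of an unavoidable coloring is unavoidable and has the same values. \qed

\noindent PROOF OF THEOREM 3: The second sentence is Lemma 3. For the first we join recurrent finite stages, as is done in [Hu]. List the nonempty finite substructures of $\B$ up to isomorphism as $A_0,A_1,\ldots$, so that proper substructures of $A_m$ occur before $A_m$. We construct unavoidable colorings $\chi_m$ of $\Emb(A_m,\B)$, with $t(A_m)$ values, such that $(\chi_0,\ldots,\chi_m)$ is recurrent and $\chi_m(f)$ determines $\chi_j(fe)$ for all $j\leq m$ and $e\in\Emb(A_j,A_m)$.

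Suppose $\vec\chi=(\chi_0,\ldots,\chi_{m-1})$ has been found. Take $\chi$ as in (1) for $A_m$. Let $c(f)$ record $\chi(fe)$ for all automorphisms $e$ of $A_m$, and $\chi_j(fe)$ for all $j<m$ and $e\in\Emb(A_j,A_m)$. By (2) there is $g$ such that $c\cdot g$ is a function of $\chi\cdot g$. By Theorem 2 there is $g'$ such that $(\vec\chi,\chi)\cdot gg'$ is recurrent. By the recurrence of $\vec\chi$ there is $g''$ with $\vec\chi\cdot gg'g''=\vec\chi$. Then $\chi_m=\chi\cdot gg'g''$ has the required properties.

Expand $\B$ by one relation of arity $|A_m|$ for each color class of each $\chi_m$. In this expansion the type of $f\in\Emb(A_m,\B)$ and the color $\chi_m(f)$ determine each other. So it is a big Ramsey structure, and its finite stages are recurrent. \qed

\section{\bf Proof of Lemma 1}

In this section $\K$ satisfies $(*)$ and has finite big Ramsey degrees. We first show that the number of colors can be reduced without moving $\K_n$. This is an analogue for big degrees of the fact that constants can be added to a Ramsey structure ([BPT]).

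\begin{lemma} For every $n$ there is $t$ such that for every function $c$ on $D$ with finitely many values there is $g\in S_n$ for which $c\cdot g$ has at most $t$ values.
\end{lemma}

\noindent PROOF: Let $G$ be the group of automorphisms fixing $\K_n$ pointwise. It has finitely many orbits on $D$. By homogeneity a member of $S_n$ agrees on any finite set with a member of $G$, so it maps each orbit into itself. We may therefore treat the orbits one after another, and add up the bounds.

Let $O$ be the orbit of $f_0$, and let $A'$ be the union of $\K_n$ and the range of $f_0$. For each embedding $e$ of $\K_n$ into $\K$ choose an automorphism $\alpha_e$ such that $\alpha_ee$ is the identity on $\K_n$. Define a coloring of $\Emb(A',\K)$ by
$$
c'(j)=c(\alpha_{j\restriction n}\,jf_0).
$$
Choose $h$ so that $c'\cdot h$ has at most $t(A')$ values, and let $g=\alpha_{h\restriction n}h$. Then $g\in S_n$. Every $f\in O$ has the form $jf_0$, where $j\in\Emb(A',\K)$ fixes $\K_n$. For such $j$ we have $(hj)\restriction n=h\restriction n$, and hence $c(gf)=c'(hj)$. Thus $c\cdot g$ takes at most $t(A')$ values on $O$. \qed

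\begin{lemma} For every $n$, each member of ${\cal X}$ has an $n$-atom $\leq_n$-below it, and $n$-compatibility is an equivalence relation on the $n$-atoms with finitely many classes.
\end{lemma}

\noindent PROOF: Let $t$ be as in Lemma 4. We claim that among any $\chi_1,\ldots,\chi_m\in{\cal X}$ with $m>r^t$ two are $n$-compatible. Apply Lemma 4 to $c=(\chi_1,\ldots,\chi_m)$. We get $g\in S_n$ and a partition of $D$ into at most $t$ pieces such that every $\chi_j\cdot g$ is constant on each piece. There are at most $r^t$ such functions, so two of the $\chi_j\cdot g$ are equal. This proves the claim.

Suppose there were no $n$-atom below $\chi$. We could then choose two $n$-incompatible elements below $\chi$, two more below the second of them, and so on. The first elements of these pairs would be pairwise $n$-incompatible, contrary to the claim.

Next let $\chi'$ be an $n$-atom which is $n$-compatible with both $\chi$ and $\chi''$. The two lower bounds witnessing this lie below $\chi'$, so they are $n$-compatible, and hence so are $\chi$ and $\chi''$. Thus we have an equivalence relation on the $n$-atoms. By the claim it has at most $r^t$ classes. \qed

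\noindent PROOF OF LEMMA 1: For $\varphi\in{\cal X}$ let $\Theta(\varphi)$ be the set of $(n+1)$-compatibility classes which contain an $(n+1)$-atom $\leq_n\varphi$. By Lemma 5 this set is finite and nonempty, and it can only shrink as $\varphi$ decreases in $\leq_n$. Choose $\varphi\leq_n\chi$ with $\Theta(\varphi)$ of least size, and an $(n+1)$-atom $\psi\leq_n\varphi$.

Let $\psi_1\leq_n\psi$. Then $\Theta(\psi_1)=\Theta(\varphi)$, and this set contains the class of $\psi$. So some $\psi_2\leq_n\psi_1$ is $(n+1)$-compatible with $\psi$. A common $\leq_{n+1}$-lower bound $\psi_3$ of $\psi_2$ and $\psi$ satisfies $\psi_3\leq_n\psi_1$ and $\psi_3\leq_{n+1}\psi$. Therefore $\psi$ is $n$-settled. \qed

\section{\bf Proof of Lemma 2}

Let $g\in\Emb(\K)$ and put $\psi_0=\chi\cdot g$, so that $\psi_0\leq_0\chi$. Suppose we have found $\psi_n\leq_n\chi$. Since $\chi$ is $n$-settled, there is $\psi_{n+1}$ such that
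$$
\psi_{n+1}\leq_n\psi_n\quad\mbox{and}\quad\psi_{n+1}\leq_{n+1}\chi .
$$
Let $\psi_\omega$ be the fusion of this sequence. As $\psi_\omega\leq_0\psi_0$, it has the form $\chi\cdot gh$. For every $n$ we have $\psi_\omega\leq_n\psi_n\leq_n\chi$, so by (4) the functions $\psi_\omega$ and $\chi$ agree on all $f\in D$ with range in $\K_n$. Every $f\in D$ has its range in some $\K_n$. Hence $\chi\cdot gh=\chi$. \qed

\section{\bf Proof of Lemma 3}

Assume that $\B^*$ is a recurrent big Ramsey structure for $\B$, and let $M=\Emb(\B^*)$. We first use $\B^*$ to compare the places at which pairs of vertices in the various $W_i$ split apart. We then build a copy of $\B$ in which the parts $W_i$ fall into two groups which split in alternating intervals, and show that it contains no copy of $\B^*$.

An {\em event} is either a vertex of $V$ or a two-element subset of one of the $W_i$. Enumerate $V$ as $\{v_n:n<\omega\}$. Put $\hgt(v_n)=n$, and let $\hgt(\{w,w'\})$ be the least $n$ such that exactly one of $w,w'$ is adjacent to $v_n$; it exists by (E2). Members of $\Emb(\B)$ map events to events. Let $E_m$ be the set of events formed from vertices of $V\cup W_0\cup\cdots\cup W_m$.

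This set of vertices has, up to isomorphism, finitely many substructures $A$ of size at most four. For each of them color $f\in\Emb(A,\B)$ by the set of pairs $(x,y)$ of events in $A$ with $\hgt(fx)\leq\hgt(fy)$. By (3) there is $g_m\in M$ after which all these colorings depend only on types. For $x,y\in E_m$ let
$$
x\preceq_m y\quad\mbox{iff}\quad\hgt(g_mx)\leq\hgt(g_my).
$$
This relation is preserved by $M$, since members of $M$ preserve types. Each $A$ has finitely many types, so for fixed $m$ the relations $\preceq_{m'}$ with $m'\geq m$ have only finitely many different restrictions to $E_m$. By K\"onig's lemma there is a relation $\preceq$ on all events which agrees on each $E_m$ with some $\preceq_{m'}$. It is a linear quasi-order and has the following properties.
\begin{enumerate}
\item[(7)] If $h\in M$, then $x\preceq y$ iff $hx\preceq hy$.
\item[(8)] For each $i$ there is $g\in\Emb(\B)$ such that, for events $x,y$ formed from $V\cup W_i$, we have $x\preceq y$ iff $\hgt(gx)\leq\hgt(gy)$.
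\end{enumerate}

By (8) the set $V$ is ordered in type $\omega$, say as $u_0\prec u_1\prec\cdots$. Also by (8), if exactly one of $w,w'\in W_i$ is adjacent to $u_n$, then $\{w,w'\}\preceq u_n$. So for every event $x$ we can define
$$
\lev(x)=\min\{n:x\preceq u_n\}.
$$
Clearly $x\preceq y$ implies $\lev(x)\leq\lev(y)$. From (7) we get:
\begin{enumerate}
\item[(9)] If $h\in M$, $h(u_n)=u_b$ and $\lev(x)\leq n$, then $\lev(hx)\leq b$.
\end{enumerate}

For $w,w'\in W_i$ write $w\equiv_n w'$ if $w=w'$ or $\lev(\{w,w'\})>n$. With $g$ as in (8), this says that $gw$ and $gw'$ have the same neighbors among the $v_j$ with $j\leq\hgt(gu_n)$. So $\equiv_n$ is an equivalence relation on $W_i$ with finitely many classes, which we call the {\em cones of level $n$}. We regard $W_i$ itself as the cone of level $-1$. The cones in $W_i$, each taken together with its level, form a tree $T_i$. All members of a cone of level $n\geq 0$ have the same adjacency to $u_n$, and we {\em label} the cone by $1$ or $0$ accordingly.

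More generally, a {\em labeled tree} is a tree $T$ with finite levels $T(n)$ for $n\geq -1$, a single root on level $-1$, and a label $0$ or $1$ on every other node. For $s\in T(m)$ and $0\leq j\leq m$ let $s[j]$ be the label of the node of level $j$ below or equal to $s$. The node $s$ {\em carries} a partial function $\sigma$ from $\{0,\ldots,m\}$ to $2$ if $s[j]=\sigma(j)$ on the domain of $\sigma$. If $p$ is at least the level of $s$, say that $s$ is {\em $p$-rich} if for every $m>p$ each $\sigma:(p,m]\to 2$ is carried by an extension of $s$ in $T(m)$. Such a node is $p'$-rich for all $p'\geq p$, and its predecessors are $p$-rich. A node is {\em rich} if it is $p$-rich for some $p$. By (E1) the root of $T_i$ is $(-1)$-rich. The next lemma is a form of the fact that a finite union of nowhere dense sets is nowhere dense.

\begin{lemma} If $s$ is $p$-rich, $m>p$ and $\sigma:(p,m]\to 2$, then $s$ has a rich extension in $T(m)$ which carries $\sigma$.
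\end{lemma}

\noindent PROOF: Let $s_1,\ldots,s_l$ be the extensions of $s$ in $T(m)$ which carry $\sigma$, and suppose that none is rich. Put $m_0=m$. Since $s_j$ is not $m_{j-1}$-rich, we can successively choose $m_j>m_{j-1}$ and $\sigma_j:(m_{j-1},m_j]\to 2$ carried by no extension of $s_j$. Some extension of $s$ carries $\sigma\cup\sigma_1\cup\cdots\cup\sigma_l$. It extends one of the $s_j$, a contradiction. \qed

Enumerate the patterns on $W$ as $\{\pi_k:k<\omega\}$. A {\em frame} consists of integers $0\leq b_0<b_1<\cdots$, distinct indices $i_k$, and cones $C^k_\sigma\in T_{i_k}(b_k)$ for $k<\omega$ and $\sigma\in 2^{k+1}$, such that
\begin{enumerate}
\item[(a)] $u_{b_k}$ realizes $\pi_k$;
\item[(b)] $C^k_\sigma[b_j]=\sigma(j)$ for $j\leq k$;
\item[(c)] $C^k_\sigma$ is $(b_{k+1}-1)$-rich.
\end{enumerate}
By (E2) there are arbitrarily large $b_k$ satisfying (a). So when a frame is built by recursion, (a) and (c) can always be secured, provided that the cones chosen are rich.

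\begin{lemma} For every frame there is $h\in M$ which maps $V$ into $\{u_{b_k}:k<\omega\}$ and maps each $W_{i_k}$ into $\bigcup_\sigma C^k_\sigma$.
\end{lemma}

\noindent PROOF: Let $V'=\{u_{b_k}:k<\omega\}$, let $W'_{i_k}=\bigcup_\sigma C^k_\sigma$, and let $W'_i=W_i$ for the remaining $i$. By (a) every pattern on $W$ is realized in $V'$. By (b) and (c) every pattern on $V'$ is realized in each $W'_{i_k}$, and by (E1) it is realized in the other $W'_i$. All these sets are infinite, so each pattern has infinitely many pairwise incompatible extensions and is therefore realized infinitely often. Hence $V'\cup\bigcup_iW'_i$ satisfies (E1) and (E2) and is a copy of $\B$. Now use the recurrence of $\B^*$. \qed

\begin{lemma} For every $n$ the numbers $|T_i(n)|$, for $i<\omega$, are bounded.
\end{lemma}

\noindent PROOF: Suppose they are unbounded, and choose distinct $i_k$ with $|T_{i_k}(n)|>2^{k+1}$. We build a frame with these indices. At stage $k$ choose $b_k$ satisfying (a) and large enough for (c) at the previous stage. Then apply Lemma 6 to the root of $T_{i_k}$ to obtain rich cones $C^k_\sigma$ satisfying (b).

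Let $h$ be given by Lemma 7, and let $h(u_n)=u_{b_k}$. Pick one vertex from each cone in $T_{i_k}(n)$. Any two of them form an event of level at most $n$. By (9) their images lie in distinct cones of level $b_k$. But there are more than $2^{k+1}$ images, and they all lie in the $2^{k+1}$ cones $C^k_\sigma$. \qed

\noindent PROOF OF LEMMA 3: Let $R_i$ be the labeled subtree of $T_i$ consisting of the rich cones. Number the nodes on each level of $R_i$ by an initial segment of $\omega$. By Lemma 8, for each $n$ there are only finitely many possibilities for $R_i$ up to level $n$. A diagonal argument gives an infinite set $I\seq\omega$ and a labeled tree $R$ such that, for every $n$, all but finitely many $R_i$ with $i\in I$ coincide with $R$ up to level $n$. By Lemma 6 every $\sigma:[0,m]\to 2$ is carried by a node of each $R_i$, and hence by a node of $R$. Thus the root of $R$ is $(-1)$-rich.

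For each $i$ choose an event $x_i\seq W_i$ with $\lev(x_i)=0$; any two vertices which differ in their adjacency to $u_0$ will do. By Ramsey's theorem we may shrink $I$ so that $(x_i)_{i\in I}$ is $\preceq$-nondecreasing or $\preceq$-nonincreasing.

We now construct integers $-1=b_{-1}<a_0<b_0<a_1<b_1<\cdots$, a frame with $i_0<i_1<\cdots$ in $I$, and nodes $s^e_\sigma\in R(b_{k-1})$, rich in $R$, for $e\in\{0,1\}$ and $\sigma\in 2^k$. Let $s^0_\emptyset$ and $s^1_\emptyset$ be the root. Stage $k$ has three steps.

First choose $a_k>b_{k-1}$ so that all the $s^e_\sigma$ with $\sigma\in 2^k$ are $(a_k-1)$-rich in $R$. By Lemma 6 choose extensions $z^e_{\sigma^\frown\epsilon}\in R(a_k)$ of $s^e_\sigma$, rich in $R$, for $\epsilon\in\{0,1\}$. For $e=0$ give $z^0_{\sigma^\frown\epsilon}$ the label $\epsilon$, so that the two extensions are different. For $e=1$ take the two extensions equal.

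Next choose $b_k>a_k$ satisfying (a), large enough for (c) at the previous stage, and such that all these $z^e_{\sigma^\frown\epsilon}$ are $(b_k-1)$-rich in $R$. By Lemma 6 let $s^e_{\sigma^\frown\epsilon}\in R(b_k)$ be an extension of $z^e_{\sigma^\frown\epsilon}$ which is rich in $R$ and has label $\epsilon$.

Finally choose $i_k\in I$, above the earlier indices, such that $R_{i_k}$ coincides with $R$ up to level $b_k$. For $\sigma\in 2^{k+1}$ let $C^k_\sigma$ be the cone in $R_{i_k}$ corresponding to $s^e_\sigma$, where $e$ is the parity of $k$. These cones satisfy (b), and they are rich in $T_{i_k}$ by the definition of $R_{i_k}$. This completes the construction.

Consider the disjoint sets
$$
J_0=\bigcup_{j<\omega}(b_{j-1},a_j]\quad\mbox{and}\quad J_1=\bigcup_{j<\omega}(a_j,b_j].
$$
Let $w\in C^k_\sigma$ and $w'\in C^k_\tau$, where $\sigma\neq\tau$, and let $j$ be the first place at which $\sigma$ and $\tau$ differ. If $k$ is even, then $w$ and $w'$ lie in one cone of level $b_{j-1}$ and in different cones of level $a_j$. If $k$ is odd, they lie in one cone of level $a_j$ and in different cones of level $b_j$. It follows that an event contained in $\bigcup_\sigma C^k_\sigma$ and of level at most $b_k$ has its level in $J_0$ if $k$ is even, and in $J_1$ if $k$ is odd.

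Take $h$ from Lemma 7, let $h(u_0)=u_{b_q}$, and put $l_k=\lev(hx_{i_k})$. By (7) the sequence $(l_k)$ is monotone, and by (9) it is bounded by $b_q$. Hence it is eventually constant. On the other hand, for $k\geq q$ we have $l_k\in J_0$ when $k$ is even and $l_k\in J_1$ when $k$ is odd. This contradiction proves Lemma 3, and with it Theorem 3. \qed

\section*{\bf Remarks}

Theorem 2 gives an exact partition theorem for each finite substructure separately. If $\K$ is as in that theorem, then by (1) there is a recurrent coloring $\chi$ of $\Emb(A,\K)$ with $t(A)$ values. By (2), for every coloring $c$ of $\Emb(A,\K)$ there is then $h\in\Emb(\K)$ such that $\chi\cdot h=\chi$ and $c\cdot h$ is constant on each color class of $\chi$. The proof also shows that the recurrence can be made to respect every initial segment. If $g\in S_n$, we may start the construction of \S 4 at stage $n$ and obtain $h\in S_n$ with $\chi\cdot gh=\chi$.

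Theorem 3 limits the approach of [DZ] to the problem, raised in [KPT], of developing infinite-dimensional Ramsey theory for Fra\"{\i}ss\'e structures. Every type of a recurrent expansion occurs in every copy, so a recurrent expansion of $\B$ has finitely many types for each $A$. If it satisfied the analogue of Ramsey's theorem it would satisfy (3), and the argument of \S 5 would apply to it. Thus no recurrent expansion of $\B$ satisfies even the finite-dimensional Ramsey theorem, although the big Ramsey degrees of $\B$ are finite.

The graph $\B$ has infinitely many unary predicates and is not $\omega$-categorical. Our proof uses the fact that the parts $W_i$ can be thinned independently of one another. We do not know whether there is an $\omega$-categorical counterexample, or one in a finite language. By Theorem 2, every big Ramsey structure for such an example would need infinitely many relation symbols.

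\begin{thebibliography}{BPT}

\bibitem[BC+]{BC} M. Balko, D. Chodounsk\'y, N. Dobrinen, J. Hubi\v{c}ka, M. Kone\v{c}n\'y, L. Vena and A. Zucker, Exact big Ramsey degrees for finitely constrained binary free amalgamation classes, {\em J. Eur. Math. Soc.} 28 (2026); arXiv:2110.08409.

\bibitem[BPT]{BPT} M. Bodirsky, M. Pinsker and T. Tsankov, Decidability of definability, {\em J. Symbolic Logic} 78 (2013).

\bibitem[Br+]{Br} S. Braunfeld, D. Chodounsk\'y, N. de Rancourt, J. Hubi\v{c}ka, J. Kawach and M. Kone\v{c}n\'y, Big Ramsey degrees and infinite languages, arXiv:2301.13116.

\bibitem[De]{De} D. Devlin, {\em Some partition theorems and ultrafilters on $\omega$}, Ph.D. thesis, Dartmouth College, 1979.

\bibitem[DZ]{DZ} N. Dobrinen and A. Zucker, Infinite-dimensional Ramsey theory for binary free amalgamation classes, arXiv:2303.04246.

\bibitem[Hu]{Hu} Y. Hu, Big Ramsey degrees and structures in relational languages, arXiv:2610.25715.

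\bibitem[HZ]{HZ} J. Hubi\v{c}ka and A. Zucker, A survey on big Ramsey structures, arXiv:2407.17958.

\bibitem[KPT]{KPT} A. Kechris, V. Pestov and S. Todorcevic, Fra\"{\i}ss\'e limits, Ramsey theory, and topological dynamics of automorphism groups, {\em Geom. Funct. Anal.} 15 (2005).

\bibitem[LSV]{LSV} A. Louveau, S. Shelah and B. Veli\v{c}kovi\'c, Borel partitions of infinite sequences of reals, arXiv preprint, January 1993.

\bibitem[Mi]{Mi} K. Milliken, A Ramsey theorem for trees, {\em J. Combin. Theory Ser. A} 26 (1979).

\bibitem[Sa]{Sa} N. Sauer, Coloring subgraphs of the Rado graph, {\em Combinatorica} 26 (2006).

\bibitem[Zu]{Zu} A. Zucker, Big Ramsey degrees and topological dynamics, {\em Groups Geom. Dyn.} 13 (2019).

\end{thebibliography}

\end{document}
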